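# Shearlet Ginzburg–Landau energies: Γ-convergence without constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen and Süli studied the shearlet Ginzburg–Landau energy on a class of functions whose definition contains the lower Γ-inequality. They left the unconstrained problem open. We solve it in every dimension, for every integrable admissible generator, and for continuous weights that may depend on position. The Γ-limit is the anisotropic perimeter given by the convex envelope of an explicit symbol. Sampled transforms have the same limit when the sampling step tends to zero at any rate. A band-limited discrete system has it with no refinement at all. For other generators at fixed sampling density, the Γ-limit can fail to exist.

## 1. Previous results and what is new

Consider the energy
$$\varepsilon Q(u)+\frac1{4\varepsilon}\int W(u),$$
where $W$ is a double-well potential. If $Q(u)=\int\mathcal N(\nabla u)^2$ for a norm $\mathcal N$, it Γ-converges to an anisotropic perimeter [M, Br]. Dobrosotskaya and Bertozzi [DB] proposed taking for $Q$ a *quadratic form* built from wavelet coefficients. Petersen and Süli [PS] found an error in the convergence argument of [DB], and studied the case where $Q$ is a weighted shearlet form.

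To my knowledge, the best previous results for shearlets are the following two.

* **[PS, Theorem 2.14]** concerns dimension two, a compactly supported separable generator with four vanishing moments and prescribed Fourier decay, and Lipschitz weights associated with a norm $\mathcal N$. It asserts Γ-convergence after the energy has been set to $+\infty$ outside
$$\mathcal B_{\mathcal N}=\Big\{u:\ Q(u)\ge\int\mathcal N(\nabla u)^2-U(\|\nabla u\|_{L^2}^2)\Big\},\qquad U(r)=\frac r{\log_2(2+r)}.\tag{1}$$
This constraint supplies the lower bound. Its removal is left open in [PS, §4], where a microlocal approach is suggested.
* **[PS, Theorem 5.1]** treats a sampled transform. It keeps the constraint and requires a sampling step $o(\sqrt\varepsilon)$.

Related nonlocal theories do not cover these forms. Alberti and Bellettini [AB] need nonnegative interaction kernels. The preprint [H] treats higher-order fractional energies and gives the surface tension by a cell formula. Bonnetier, Bretin and Chambolle [BBC] study the Fourier multiplier $\mathcal N(2\pi\xi)^2$ and prove consistency of an associated thresholding scheme.

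This paper proves the following.

1. The constraint (1) can be removed. Compactness holds, and the Γ-limit is explicit even when the weights do not come from a norm.
2. This is true in all dimensions $d\ge2$ and for position-dependent weights. In the continuous case, the generator need only be integrable and admissible.
3. The condition $o(\sqrt\varepsilon)$ on the sampling step can be replaced by $o(1)$.
4. One fixed discrete shearlet system, suitably weighted, produces every continuous symmetric Finsler perimeter. Arbitrarily small perturbations of its generator can destroy Γ-convergence.

The formula relating weights to anisotropy in [PS] also needs a correction. Section 6 explains this and proves the corrected constrained theorem.

The main tool is the defect measure (H-measure) of Tartar [T] and Gérard [G], combined with the Modica–Mortola inequality.

## 2. Statements

Let $d\ge2$, $\mathbb T=\mathbb R^d/\mathbb Z^d$ and $\Omega=(0,1)^d$. Write $x=(x_1,x')$, $e_k(x)=e^{2\pi ik\cdot x}$ and $\hat\psi=\int\psi(x)e^{-2\pi i x\cdot(\,\cdot\,)}dx$. The $L^2$ norm is denoted by $\|\cdot\|$. Phase fields are real-valued, and we regard $H_0^1(\Omega)$ as a subspace of $H^1(\mathbb T)$.

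The potential $W:\mathbb R\to[0,\infty)$ is continuous, vanishes exactly at $0$ and $1$, and satisfies $\liminf_{|r|\to\infty}W(r)/r^2>0$. Put $c_W=\int_0^1\sqrt W$. For a nonnegative quadratic form $Q$, define
$$F_\varepsilon[Q](u)=\varepsilon Q(u)+\frac1{4\varepsilon}\int_{\mathbb T}W(u)\qquad(u\in H^1(\mathbb T)),$$
and set $F_\varepsilon[Q]=+\infty$ on the rest of $L^1(\mathbb T)$.

An *anisotropy* is a continuous function $\sigma$ on $\mathbb T\times\mathbb R^d$ with $\sigma(x,r\xi)=|r|\sigma(x,\xi)$ and $\sigma(x,\xi)>0$ for $\xi\ne0$. Its convex envelope in $\xi$ is denoted by $\sigma^{**}$.

We say that a family of energies **converges to the $\phi$-perimeter** if the following hold along every sequence $\varepsilon_n\to0$.

* *Compactness.* Every sequence of bounded energy has a subsequence converging in $L^2$ to some $\mathbf 1_E\in BV(\mathbb T)$.
* *Periodic limit.* The energies Γ-converge in $L^1(\mathbb T)$ to
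$$P_\phi(\mathbf 1_E)=c_W\int_{\partial^*E}\phi(x,\nu_E)\,d\mathcal H^{d-1},$$
where $P_\phi=+\infty$ except at indicators of sets of finite perimeter.
* *Dirichlet limit.* Their restrictions to $H^1_0(\Omega)$ Γ-converge to the same expression, now with $E\subset\Omega$ and $\partial^*E$ taken in $\mathbb R^d$.

### The shearlet forms

We use cone-adapted shearlets [GKL, DST]. For $\iota=1,\dots,d$, let $\Pi_\iota$ exchange coordinates $1$ and $\iota$. For $\psi\in L^1(\mathbb R^d)$, $a>0$ and $s\in\mathbb R^{d-1}$, put
$$M_{a,s}x=\big(a^{-1}(x_1+s\cdot x'),\,a^{-1/2}x'\big),$$
$$\mathcal S_\iota u(a,s,t)=a^{-\frac{d+1}4}\int_{\mathbb R^d}u(x)\,\overline{\psi(M_{a,s}\Pi_\iota(x-t))}\,dx .$$
Since $u$ is periodic, this is its coefficient against the periodised shearlet.

Fix $\mathfrak a>0$, $s_0\in\mathbb R^{d-1}$, and nonnegative weights $w_\iota\in C_c(\mathbb T\times\mathbb R^{d-1})$. Set
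$$I_\iota=w_\iota(t,s)\,a^{-2}|\mathcal S_\iota u(a,s,t)|^2,\qquad \Lambda_a=a\mathbb Z\times\sqrt a\,\mathbb Z^{d-1}.$$
The continuous form, the sampled form with step $c\in(0,1]$, and the standard discrete form are
$$Q_0(u)=\sum_\iota\int_0^{\mathfrak a}\!\int_{\mathbb R^{d-1}}\!\int_{\mathbb T}I_\iota\,dt\,ds\,\frac{da}{a^{d+1}},$$
$$Q_c(u)=c^{2d}\ln2\,\sum_\iota\ \sum_{a\in\mathfrak a2^{-c\mathbb N_0}}\ \sum_{s\in\sqrt a(s_0+c\mathbb Z^{d-1})}\ \sum_{t\in c\Pi_\iota\Lambda_a\cap[0,1]^d}I_\iota,$$
$$Q_*(u)=\sum_\iota\ \sum_{a\in4^{-\mathbb N_0}}\ \sum_{s\in\sqrt a\,\mathbb Z^{d-1}}\ \sum_{t\in\Pi_\iota\Lambda_a/\mathbb Z^d}I_\iota .$$
For $d=2$, $Q_0$ and $Q_c$ are the forms of [PS], with $w_\iota$ the squares of their weights. We have added to $Q_c$ the Jacobian factor $\ln 2$ of the substitution $a=2^{-j}$.

Define
$$\sigma(x,\xi)^2=\kappa\sum_{\iota=1}^d\xi_\iota^2\,w_\iota\Big(x,\frac{(\Pi_\iota\xi)'}{\xi_\iota}\Big),\tag{2}$$
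where terms with $\xi_\iota=0$ are zero and $\kappa>0$ is specified below. We assume that the weights see every direction, meaning that $\sigma(x,\xi)>0$ for $\xi\neq0$. Then $\sigma$ is an anisotropy.

**Theorem 1.** *In each of the following cases, the energies converge to the $\sigma^{**}$-perimeter.*

**(a)** *The energies are $F_\varepsilon[Q_0]$, and $\psi\in L^1(\mathbb R^d)$ is admissible, in the sense that*
$$\kappa:=\frac1{8\pi^2}\int_{\mathbb R^d}\frac{|\hat\psi(\eta)|^2}{|\eta_1|^{d+2}}\,d\eta\in(0,\infty).$$

**(b)** *The energies are $F_\varepsilon[Q_{c(\varepsilon)}]$, where $c(\varepsilon)\to0$ at any rate. Here $\psi$ and $\kappa$ are as in (a), and $|\hat\psi|\le CH_\gamma$ for some $\gamma>0$, where*
$$H_\gamma(\eta)=\min\big(|\eta_1|^{\frac{d+1}2+\gamma},|\eta_1|^{-\gamma}\big)\prod_{j\ge2}(1+|\eta_j|)^{-\frac32-\gamma}.$$

**(c)** *The energies are $F_\varepsilon[Q_*]$, $\kappa=1$, and*
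$$\hat\psi(\eta)=2\pi i\eta_1\,\theta(\eta_1)\prod_{j\ge2}V(\eta_j/\eta_1).$$
*Here $\theta$ and $V$ are smooth, real and even, are supported in $\{\frac1{32}\le|r|\le\frac14\}$ and $[-1,1]$ respectively, and satisfy*
$$\sum_{j\in\mathbb Z}\theta(4^{j}r)^2=1\quad(r\ne0),\qquad\sum_{j\in\mathbb Z}V(r-j)^2=1.$$

The generator in (c) is the $x_1$-derivative of a classical band-limited shearlet [GKL]. The decay condition in (b) is weaker than that of [PS].

**Every Finsler perimeter occurs.** Let $\mathcal N(x,\xi)$ be continuous and a norm in $\xi$. Choose $0\le\zeta\in C_c(\mathbb R^{d-1})$, positive on $[-1,1]^{d-1}$, and put $Z(\xi)=\sum_\iota\xi_\iota^2\,\zeta((\Pi_\iota\xi)'/\xi_\iota)$. The function $\mathcal N^2/Z$ is even and $0$-homogeneous in $\xi$. Hence the weights
$$w_\iota(x,s)=\frac{\zeta(s)\,\mathcal N(x,\Pi_\iota(1,s))^2}{\kappa\,Z(\Pi_\iota(1,s))}$$
give $\sigma=\sigma^{**}=\mathcal N$ in all three cases.

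**Theorem 2 (fixed sampling density).**

**(a)** *Let $\psi$ be as in Theorem 1(b), and let $\delta\in(0,1)$. For every sufficiently small fixed $c$, the lower and upper Γ-limits of $F_\varepsilon[Q_c]$ lie between $(1-\delta)P_{\sigma^{**}}$ and $(1+\delta)P_{\sigma^{**}}$.*

**(b)** *Let $d=2$ and $W(r)=r^2(1-r)^2$. Let the weights be independent of $t$, with $w_1=1$ and $w_2=3$ on $[-2,2]$. In Theorem 1(c), replace $\theta$ by $\theta\sqrt{1+\delta\beta}$, where $\beta(r)=\cos(2\pi\log_4|r|)$. For every sufficiently small $\delta>0$, the form $Q_*(u)$ is comparable to $\|\nabla u\|^2$, but $F_\varepsilon[Q_*]$ has no Γ-limit as $\varepsilon\to0$.*

## 3. A Modica–Mortola theorem for forms with a symbol

Call a real sequence $(v_n)$ *null* if it is bounded in $H^1(\mathbb T)$ and tends to zero in $L^2$. Then
$$z_n=\sum_k2\pi|k|\,\hat v_n(k)e_k$$
is real and tends weakly to zero in $L^2$. For $b\in C(S^{d-1})$, let $T_b$ be the Fourier multiplier with symbol $b(k/|k|)$, set to zero at $k=0$.

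**Lemma 3** (Tartar [T], Gérard [G]). *Every null sequence has a subsequence for which there is a finite measure $\mu\ge0$ on $\mathbb T\times S^{d-1}$ with*
$$\langle\chi\,T_bz_n,z_n\rangle\to\int\chi(x)b(\xi)\,d\mu\qquad(\chi\in C(\mathbb T),\ b\in C(S^{d-1})).$$
*This defect measure is even in $\xi$. For every $p\in C(\mathbb T;\mathbb R^d)$,*
$$\int|p\cdot\nabla v_n|^2\,dx\to\int(p(x)\cdot\xi)^2\,d\mu.\tag{3}$$

*Proof.* We recall the argument on the torus. By separability, the pairings converge along a subsequence to a bounded bilinear form $L(\chi,b)$.

The commutator $[T_b,e_l]$ is a weighted shift whose weights tend to zero, so it is compact. By density, $[T_b,\chi]$ is compact for every continuous $\chi$. Thus, for $\chi,b\ge0$,
$$L(\chi,b)=\lim\|\sqrt\chi\,T_{\sqrt b}\,z_n\|^2\ge0.$$
A bilinear form on $C(X)\times C(Y)$ with this positivity property, where $X,Y$ are compact manifolds, is represented by a nonnegative measure on $X\times Y$ [T, §1].

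Taking complex conjugates for real $\chi,b$ shows that $\mu$ is even. Finally, $\partial_jv_n=iT_{\xi_j}z_n$, so compactness of the commutators gives (3). ∎

We say that a sequence of nonnegative quadratic forms $Q^{(n)}$ on $H^1(\mathbb T)$ **has symbol $\sigma^2$** if, along any subsequence of indices,
$$Q^{(n)}(v_n)\to\int\sigma^2\,d\mu$$
whenever $(v_n)$ is null with defect measure $\mu$.

**Theorem 4.** *Let $\sigma$ be an anisotropy, let $(Q^{(n)})$ have symbol $\sigma^2$, and let $\varepsilon_n\to0$. Then $F_n=F_{\varepsilon_n}[Q^{(n)}]$ converges to the $\sigma^{**}$-perimeter.*

In particular, this applies to the periodic form $\sum_k\mathcal N(2\pi k)^2|\hat u(k)|^2$ of the operator in [BBC], for any norm $\mathcal N$.

*Proof.* Write $\phi=\sigma^{**}$. For each $\delta>0$ there is $C_\delta$ such that, whenever $|x-y|$ is small enough,
$$\sigma(x,\xi+\zeta)\le(1+\delta)\sigma(y,\xi)+C_\delta|\zeta|,\qquad\phi(x,\xi)\le(1+\delta)\phi(y,\xi).\tag{4}$$
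For the first inequality, use uniform continuity when $|\zeta|/|\xi|$ is small and linear growth otherwise. The second follows by taking $\zeta=0$ and convexifying.

**Step 1: compactness.** Suppose $F_n(u_n)\le C$. Since $r^2\le C+CW(r)$, the sequence is bounded in $L^2$. We claim that
$$\varepsilon_n\|\nabla u_n\|^2\le C.\tag{5}$$
Otherwise, along a subsequence, $v_n=u_n/\|\nabla u_n\|$ is null, has a defect measure $\mu$, and satisfies $Q^{(n)}(v_n)\to0$. By (3), $\mu$ has mass one. This contradicts $\sigma>0$.

Let $\Phi(r)=\int_0^r\sqrt W\,\mathbf 1_{[0,1]}$. By (5) and Cauchy–Schwarz, $\Phi(u_n)$ is bounded in $W^{1,1}(\mathbb T)$. Along a subsequence it converges almost everywhere to a $BV$ function, and $W(u_n)\to0$ almost everywhere. Hence $u_n\to\mathbf 1_E\in BV(\mathbb T)$ almost everywhere. The convergence holds in $L^2$ because $u_n^2\le C+CW(u_n)$ and $\int W(u_n)\to0$.

**Step 2: lower bound.** By Step 1, we may assume that $u_n\to\mathbf 1_E$, that $F_n(u_n)$ has a finite limit, and that the null sequence $\sqrt{\varepsilon_n}\,u_n$ has a defect measure $\mu$.

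Call a continuous field $p$ *subordinate* if $|p(x)\cdot\xi|\le\sigma(x,\xi)$ for all $x,\xi$. For such a field,
$$\lim\varepsilon_nQ^{(n)}(u_n)=\int\sigma^2d\mu\ \ge\ \int(p\cdot\xi)^2d\mu=\lim\varepsilon_n\int|p\cdot\nabla u_n|^2 .$$
This inequality takes the place of the constraint (1). Moreover,
$$\varepsilon_n|p\cdot\nabla u_n|^2+\frac{W(u_n)}{4\varepsilon_n}\ge|p\cdot\nabla\Phi(u_n)|,$$
and $\nabla\Phi(u_n)\,dx$ converges weakly-* to $c_WD\mathbf 1_E$. Therefore
$$\lim F_n(u_n)\ge c_W\int|p\cdot\nu_E|\,d\mathfrak m,\qquad\mathfrak m=\mathcal H^{d-1}|_{\partial^*E}.\tag{6}$$

In the Dirichlet case, extend $u_n$ by zero and $p$ periodically, and take the weak-* limit in $\mathbb R^d$. Almost everywhere on the part of $\partial^*E$ lying in a face of $\Omega$, the vector $\nu_E$ is normal to that face. Thus $\nu_E$ descends to $\mathbb T$ up to sign, and (6) holds with $\mathfrak m$ replaced by its image on $\mathbb T$.

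It remains to optimise over $p$. Fix a continuous vector field $N$ and $\delta\in(0,1)$. For each $y$, choose $p_y$ with
$$|p_y\cdot\xi|\le\phi(y,\xi)\ \text{ for all }\xi,\qquad p_y\cdot N(y)=\phi(y,N(y)).$$
For $x$ near $y$, the vector $(1-\delta)p_y$ is subordinate at $x$, and $p_y\cdot N(x)\ge\phi(x,N(x))-\delta$. A partition of unity gives a subordinate field $p$ with
$$p\cdot N\ge(1-\delta)\big(\phi(\cdot,N)-\delta\big).$$
Subordinate fields are uniformly bounded, and $\phi$ is uniformly Lipschitz in $\xi$. Letting $\delta\to0$ and $N\to\nu_E$ in $L^1(\mathfrak m)$, we obtain $\lim F_n(u_n)\ge P_\phi(\mathbf 1_E)$.

**Step 3: smooth sets.** Let $F''$ denote the upper Γ-limit, which is lower semicontinuous in $L^1$. Let $E=\{f>0\}$, where $f\in C^\infty(\mathbb T)$ has $0$ as a regular value. In the Dirichlet case, assume also that $f<0$ on $\partial\Omega$. Take $q\in C^1(\mathbb R;[0,1])$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, and set
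$$u_n=q(f/\varepsilon_n).\tag{7}$$
Then $u_n\to\mathbf 1_E$. In the Dirichlet case, $u_n\in H_0^1(\Omega)$ for large $n$.

Put $A=\int q'^2$ and $B=\frac14\int W(q)$. The coarea formula gives the weak-* limits
$$\varepsilon_n|\nabla u_n|^2dx\rightharpoonup A|\nabla f|\,\mathcal H^{d-1}|_{\partial E},\qquad\frac{W(u_n)}{4\varepsilon_n}dx\rightharpoonup\frac B{|\nabla f|}\,\mathcal H^{d-1}|_{\partial E}.$$
By (3), the first limit is the $x$-marginal of any defect measure $\mu$ of $\sqrt{\varepsilon_n}\,u_n$.

The vector fields $(\partial_jf)\partial_m-(\partial_mf)\partial_j$ annihilate $u_n$. Applying (3) to them shows that $\xi=\pm\nu_E(x)$ for $\mu$-almost every $(x,\xi)$. Hence
$$F_n(u_n)\to\int_{\partial E}\Big(A\,\sigma(x,\nu_E)^2|\nabla f|+\frac B{|\nabla f|}\Big)d\mathcal H^{d-1}.$$
By multiplying $f$ by a smooth positive function, we can make $|\nabla f|$ uniformly as close as we wish to $\sigma(x,\nu_E)$ on $\partial E$. The classical one-dimensional profile problem gives $\inf_q(A+B)=c_W$ [M, Br]. Thus
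$$F''(\mathbf 1_E)\le c_W\int_{\partial E}\sigma(x,\nu_E)\,d\mathcal H^{d-1}.\tag{8}$$

**Step 4: relaxation.** Let $E$ have finite perimeter. Mollification, Jensen's inequality and (4) give smooth functions $f_j\to\mathbf 1_E$ in $L^1$ with
$$\limsup_j\,c_W\int\phi(x,\nabla f_j)\le P_\phi(\mathbf 1_E).$$
In the Dirichlet case, first contract $E$ slightly towards the centre of $\Omega$, so that $f_j\in C_c^\infty(\Omega)$. By (4), the contraction changes the $\phi$-perimeter by a factor tending to one.

For any open cube $K$, the scalar envelope formula [D, Chapter 6] states that
$$\phi(y,\xi)=\inf_{z\in C_c^\infty(K)}\frac1{|K|}\int_K\sigma(y,\xi+\nabla z).$$
Periodic repetition and rescaling make $\|z\|_\infty$ arbitrarily small without changing the integral. Divide $\Omega$ into small cubes, and apply the formula in each with $y$ its centre and $\xi=\nabla f_j(y)$. By (4), we obtain $g_j\in f_j+C_c^\infty(\Omega)$ with $g_j\to\mathbf 1_E$ in $L^1$ and
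$$\limsup_j\,c_W\int\sigma(x,\nabla g_j)\le P_\phi(\mathbf 1_E).$$

Fix $\delta\in(0,\frac12)$. By the coarea formula and Sard's theorem, there are regular values $r_j\in(\delta,1-\delta)$ such that $E_j=\{g_j>r_j\}$ satisfies
$$\int_{\partial E_j}\sigma(x,\nu_{E_j})\,d\mathcal H^{d-1}\le\frac1{1-2\delta}\int\sigma(x,\nabla g_j).$$
Also $|E_j\triangle E|\le\delta^{-1}\|g_j-\mathbf 1_E\|_{L^1}\to0$. Apply (8) to $E_j$, use lower semicontinuity, and let $\delta\to0$. This gives $F''(\mathbf 1_E)\le P_\phi(\mathbf 1_E)$. ∎

## 4. Proof of Theorem 1

By Theorem 4, it suffices to prove the following.

**Proposition 5.** *Under the respective hypotheses of Theorem 1, each of the following has the symbol (2): the constant sequence $Q_0$, any sequence $Q_{c_n}$ with $c_n\to0$, and the constant sequence $Q_*$.*

We treat the summand $\iota=1$, denoted by $Q^1$, and write $w=w_1$. The other summands follow by exchanging coordinates. Fix $R$ such that $w(t,s)=0$ for $|s|>R$.

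### 4.1. A common Fourier representation

Put $\Psi=\hat\psi$. It is continuous, and in all three cases it vanishes on $\{\eta_1=0\}$. Define
$$\eta_{a,s}(k)=\big(ak_1,\sqrt a\,(k'-sk_1)\big),\qquad g_{a,s}=\sum_k\hat u(k)\,\overline{\Psi(\eta_{a,s}(k))}\,e_k .$$
Then $\mathcal S_1u(a,s,\cdot)=a^{(d+1)/4}g_{a,s}$.

In cases (b) and (c), $\sum_{k'}|\Psi(\eta_{a,s}(k))|^2$ is bounded in $k_1$ for fixed $a,s$. By Cauchy–Schwarz, the series for $g_{a,s}$ then converges absolutely when $u\in H^1$. Point values refer to this continuous representative.

In every case,
$$Q^1(u)=\iint w(t,s)\,a^{-2}|g_{a,s}(t)|^2\,d\tau_a(t)\,d\rho(a,s),\tag{9}$$
with the following measures. The sums run over the respective sampling points.

| Case | $\tau_a$ | $\rho$ |
|---|---|---|
| (a) | $dt$ | $a^{-(d+1)/2}\,da\,ds$ on $a\le\mathfrak a$ |
| (b) | $c^da^{(d+1)/2}\sum\delta_t$ | $c^d\ln2\,\sum\delta_{(a,s)}$ |
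| (c) | $a^{(d+1)/2}\sum\delta_t$ | $\sum\delta_{(a,s)}$ |

For $k_1\ne0$, let $\lambda_k$ be the image of $(ak_1)^{-2}\rho$ under the injective map $(a,s)\mapsto\eta_{a,s}(k)$. Write $s=(s_2,\dots,s_d)$, and introduce the commuting vector fields
$$X_1=a\partial_1,\qquad X_j=\sqrt a\,(\partial_j-s_j\partial_1)\quad(j\ge2).$$
For $\alpha\in\{0,1\}^d$, Parseval's identity gives
$$\int a^{-2}\|X^\alpha g_{a,s}\|^2d\rho=\sum_{k_1\ne0}k_1^2|\hat u(k)|^2\int|(2\pi\eta)^\alpha\Psi(\eta)|^2\,d\lambda_k.\tag{10}$$

**Case (a).** The map has Jacobian $|k_1|^da^{(d-1)/2}$. Hence
$$d\lambda_k=|\eta_1|^{-d-2}\,\mathbf 1_{\{0<\eta_1/k_1\le\mathfrak a\}}\,d\eta.\tag{11}$$

**Case (b).** The atoms of $\lambda_k$ have $\eta_1\in\mathfrak ak_12^{-c\mathbb N_0}$. For each such $\eta_1$, the variable $\eta'$ runs through a translate of $c\eta_1\mathbb Z^{d-1}$. Each atom has mass
$$c^d(\ln2)\,\eta_1^{-2}=|\eta_1|^{-d-2}\cdot(c|\eta_1|\ln2)\cdot(c|\eta_1|)^{d-1}.$$
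Thus integration against $\lambda_k$ is a Riemann sum for (11), with mesh $O(c)$ on compact subsets of $\{\eta_1\ne0\}$.

The sum of $(1+|r|)^{-1-\gamma}$ over a one-dimensional grid of mesh $h$ is at most $C(1+h^{-1})$. Summing first in $\eta'$ therefore gives
$$\int H_{\gamma/2}^2\prod_{j=1}^d(1+|\eta_j|)^2\,d\lambda_k\le Cc\sum_{\eta_1}\min(|\eta_1|,|\eta_1|^{-1})^{\gamma}\le C,\tag{12}$$
uniformly in $k$ and $c\le1$.

**Case (c).** The atoms have $\eta_1\in k_14^{-\mathbb N_0}$ and mass $\eta_1^{-2}$, and $\eta'/\eta_1$ runs through a translate of $\mathbb Z^{d-1}$. Since $|k_1|\ge1$, the identities for $\theta$ and $V$ give $\int|\Psi|^2d\lambda_k=4\pi^2$.

In all three cases, the measures $\lambda_k$ are uniformly bounded on each compact subset of $\{\eta_1\ne0\}$.

### 4.2. Sampling the translations

The lattice in case (b) need not be compatible with the torus. We handle this with a quadrature estimate.

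**Lemma 6.** *In case (b), for $a\le\mathfrak a$, $|s|\le R$, $l\in\mathbb Z^d$ and $g=g_{a,s}$,*
$$\Big|\int e_l|g|^2d\tau_a-\int e_l|g|^2dt\Big|\le C_l\,c\sum_{\alpha\in\{0,1\}^d}\|X^\alpha g\|^2 .$$

*Proof.* By truncating its Fourier series, we may assume that $g$ is a trigonometric polynomial.

For a smooth $1$-periodic function $G$ of one variable and $h>0$,
$$\Big|h\sum_{t\in h\mathbb Z\cap[0,1]}G(t)-\int_0^1G\Big|\le h\int_0^1|G'|+h\sup|G|\le2h\int_0^1(|G|+|G'|).\tag{13}$$
The measure $\tau_a$ is a product of such rules, with $h=ca$ in $t_1$ and $h=c\sqrt a$ in the other variables. Let $\tau'$ be its factor in $t'$.

Put $G=e_l|g|^2$ and $Y(t')=\int_0^1G\,dt_1$. If $\alpha_1=0$, periodicity in $t_1$ gives
$$(\sqrt a\,\partial)^\alpha Y=\int_0^1X^\alpha G\,dt_1.$$
Write each factor of $\tau'$ as integration plus an error, expand the product, and apply (13) to each error factor. Leibniz's rule and Cauchy–Schwarz then give
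$$\Big|\iint G\,dt_1d\tau'-\int G\,dt\Big|\le Cc\sum_{\alpha_1=0}\|X^\alpha G\|_{L^1}\le C_l\,c\sum_{\alpha_1=0}\|X^\alpha g\|^2.\tag{14}$$
Next, (13) in the first variable gives
$$\Big|\int G\,d\tau_a-\iint G\,dt_1d\tau'\Big|\le C_l\,c\iint(|g|^2+|X_1g|^2)\,dt_1d\tau'.$$
Bound the right side by applying (14), with $l=0$, to $g$ and to $X_1g$. ∎

In case (c), $\tau_a$ is the uniform probability measure on $\Lambda_a/\mathbb Z^d$. It annihilates $e_k$ unless $k\in a^{-1}\mathbb Z\times a^{-1/2}\mathbb Z^{d-1}$. Every nonzero $k$ in this lattice has $|\eta_{a,s}(k)|_\infty\ge1$. On the other hand, the frequencies $k$ of $e_l|g_{a,s}|^2$ satisfy
$$|\eta_{a,s}(k)|_\infty\le\tfrac12+|\eta_{a,s}(l)|_\infty.$$
Consequently,
$$\int e_l|g_{a,s}|^2d\tau_a=\int e_l|g_{a,s}|^2dt.\tag{15}$$
This holds for all sampling pairs $(a,s)$ if $l=0$. For each fixed $l$, it holds for all but finitely many pairs with $|s|\le R$.

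### 4.3. Reductions

Define
$$|\!|\!|\Psi|\!|\!|=\Big(\int|\Psi|^2|\eta_1|^{-d-2}\Big)^{1/2}\ \text{ in case (a)},\qquad|\!|\!|\Psi|\!|\!|=\sup_{\eta_1\ne0}\frac{|\Psi|}{H_{\gamma/2}}\ \text{ in case (b)}.$$
Equations (10)–(12) and Lemma 6 with $l=0$ give
$$|Q^1(u)|\le C\|w\|_\infty\,|\!|\!|\Psi|\!|\!|^2\,\|\nabla u\|^2.\tag{16}$$
The bound is uniform in $c$ and also holds for complex $w$ supported in $|s|\le R$. In case (c), equations (10) and (15) give $|Q^1(u)|\le\|w\|_\infty\|\nabla u\|^2$.

Let $(v_n)$ be null with defect measure $\mu$. We must prove that
$$Q^1(v_n)\to\kappa\int\xi_1^2\,w(x,\xi'/\xi_1)\,d\mu,\tag{17}$$
where $c=c_n\to0$ in case (b). Both sides are linear in $w$. In cases (a) and (b), both are bounded quadratic forms in $\Psi$. The uniform bounds above therefore allow three reductions.

* **We may assume $\Psi\in C_c(\{\eta_1\ne0\})$**, with $Q^1$ defined by (9). Indeed, cutoffs of $\Psi$ converge to it in $|\!|\!|\cdot|\!|\!|$. In case (b), this holds because $H_\gamma/H_{\gamma/2}\to0$ as $\eta_1\to0$ or $|\eta|\to\infty$. In case (c), no cutoff is needed.
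* **We may assume $w(t,s)=e_l(t)\omega(s)$ with $\omega\in C_c$.** This follows by taking Fejér means in $t$.
* **We may replace $\tau_a$ by $dt$.** In case (b), the error is $O(c_n)$ by Lemma 6, (10) and (12). In case (c), the exceptions to (15) involve only finitely many Fourier coefficients of $v_n$, and these tend to zero.

### 4.4. Computing the symbol

After these reductions, Parseval's identity gives
$$Q^1(v_n)=\sum_km_n(k)\,\hat v_n(k)\,\overline{\hat v_n(k+l)}.$$
Here $m_n(k)=0$ if $k_1=0$, and otherwise
$$m_n(k)=k_1^2\int\omega(s)\,\overline{\Psi(\eta)}\,\Psi\big(\eta+\eta_{a,s}(l)\big)\,d\lambda_k(\eta),$$
with $a=\eta_1/k_1$ and $s=k'/k_1-\eta'/(\sqrt a\,k_1)$. In particular, $|m_n(k)|\le Ck_1^2$.

On the support of the integrand, $a$ is comparable to $|k_1|^{-1}$ and $|s|\le R$. Hence
$$|s-k'/k_1|+|\eta_{a,s}(l)|\le C|k_1|^{-1/2}.$$
By §4.1, $\int|\Psi|^2d\lambda_k\to4\pi^2\kappa_\pm$ as $n\to\infty$ and $k_1\to\pm\infty$ jointly, uniformly in $k'$. In cases (a) and (b),
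$$\kappa_\pm=\frac1{4\pi^2}\int_{\pm\eta_1>0}|\Psi|^2|\eta_1|^{-d-2}\,d\eta,$$
while $\kappa_\pm=1$ in case (c). In all cases, $\kappa=(\kappa_++\kappa_-)/2$.

The function $b(\xi)=\kappa_{\operatorname{sgn}\xi_1}\,\xi_1^2\,\omega(\xi'/\xi_1)$ is continuous on the sphere. Uniform continuity of $\omega$ and $\Psi$ shows that
$$\frac{m_n(k)}{4\pi^2|k|\,|k+l|}-b\Big(\frac k{|k|}\Big)\to0\qquad\text{as }n,|k|\to\infty.$$
If $k_1$ stays bounded, this holds because both terms tend to zero.

Any fixed finite set of frequencies contributes $o(1)$. Therefore
$$Q^1(v_n)=\langle e_lT_bz_n,z_n\rangle+o(1)\to\int e_l(x)b(\xi)\,d\mu .$$
Since $\mu$ is even in $\xi$, we may replace $\kappa_{\operatorname{sgn}\xi_1}$ by $\kappa$. This proves (17), Proposition 5 and Theorem 1. ∎

**Remark (admissibility is necessary).** Suppose that the weights are independent of $t$ and that $\kappa=\infty$. Then $Q_0$ is a Fourier multiplier form which is monotone in $|\Psi|$. Apply Theorem 1(a) to smooth cutoffs of $\Psi$, whose constants $\kappa$ tend to infinity. It follows that the lower Γ-limit is $+\infty$ at every nonconstant function.

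**Example (convexification occurs).** Take the unweighted planar system $w_1=w_2=\mathbf 1_{[-\mathfrak s,\mathfrak s]}$, with $1<\mathfrak s<1+\sqrt2$. Formula (2) gives $\sigma^2/\kappa=\xi_1^2$ for $|\xi_1|>\mathfrak s|\xi_2|$, $\sigma^2/\kappa=\xi_2^2$ for $|\xi_2|>\mathfrak s|\xi_1|$, and $\sigma^2/\kappa=|\xi|^2$ elsewhere. The closed convex hull of $\{\sigma^2\le\kappa\}$ is the octagon with vertices $(\pm1,\pm1/\mathfrak s)$ and $(\pm1/\mathfrak s,\pm1)$. Hence
$$\sigma^{**}(\xi)=\sqrt\kappa\,\max\Big\{|\xi_1|,\ |\xi_2|,\ \frac{\mathfrak s}{\mathfrak s+1}\big(|\xi_1|+|\xi_2|\big)\Big\}.$$
These weights are discontinuous. However, they can be bounded above and below by continuous weights lying between the indicators for $\mathfrak s-\delta$ and $\mathfrak s+\delta$. The energy is monotone in the weights and the formula is continuous in $\mathfrak s$, so the conclusion of Theorem 1 still holds. The unweighted energy thus has a crystalline, octagonal Γ-limit.

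## 5. Proof of Theorem 2

### Part (a)

We claim that there are $c_0>0$ and $C$ such that
$$|Q_c(u)-Q_0(u)|\le\delta Q_0(u)+C\|u\|^2\qquad(0<c\le c_0,\ u\in H^1(\mathbb T)).$$
Otherwise there are $c_n\to0$ and $v_n$ with $\|\nabla v_n\|=1$ that violate this inequality with $C=n$. By (16), $(v_n)$ is null. By Proposition 5, $Q_{c_n}(v_n)$ and $Q_0(v_n)$ have the same positive limit along a subsequence. This is a contradiction.

Along sequences of bounded energy, $\varepsilon\|u_\varepsilon\|^2\to0$. The assertion now follows from Theorem 1(a). ∎

### Part (b)

**Reduction to one dimension.** Let $\delta\le\frac12$. By (15) and §4.1,
$$Q_*(u)=4\pi^2\sum_k\sum_{\iota=1,2}k_\iota^2\big(1+\delta\beta(k_\iota)\big)\bar w_\iota(k)\,|\hat u(k)|^2,$$
where terms with $k_\iota=0$ vanish. Here $\bar w_1(k)$ is a convex combination of values $w_1(s)$ with $|s-k_2/k_1|\le1$, and $\bar w_2$ is defined symmetrically.

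Thus $\bar w_1=1$ if $|k_2|\le|k_1|$, and $\bar w_2=3$ otherwise. It follows that $Q_*(u)$ is comparable to $\|\nabla u\|^2$. Since $3(1-\delta)\ge1+\delta$, the multiplier is at least $4\pi^2k_1^2(1+\delta\beta(k_1))$, with equality when $k_2=0$.

For functions on $\mathbb R/\mathbb Z$, put
$$G_\varepsilon(u)=\int\Big(\varepsilon u'^2+\frac{W(u)}{4\varepsilon}\Big),\qquad B_\varepsilon(u)=\varepsilon\sum_{k\ne0}\beta(k)\,|\widehat{u'}(k)|^2 .$$
Then $|B_\varepsilon|\le G_\varepsilon$, and
$$F_\varepsilon[Q_*](u)\ge\int_0^1(G_\varepsilon+\delta B_\varepsilon)\big(u(\cdot,x_2)\big)\,dx_2,\tag{18}$$
with equality if $u$ depends only on $x_1$.

Let $u_0=\mathbf 1_{(1/4,3/4)}$. By the classical Modica–Mortola theorem, the Γ-limit of $G_\varepsilon$ at $u_0$ is $2c_W$. The profile $q(r)=(1+e^{-r/2})^{-1}$ solves $q'=\frac12\sqrt{W(q)}$. Define
$$J(\varepsilon_*)=\int_{\mathbb R}\beta(\xi/\varepsilon_*)\,|\widehat{q'}(\xi)|^2\,d\xi\qquad(\varepsilon_*>0).$$

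**Lemma 7.** *Suppose that $\varepsilon_n\to0$ with $\varepsilon_n\in\varepsilon_*4^{-\mathbb N}$, that $u_n\to u_0$ in $L^1$, and that $G_{\varepsilon_n}(u_n)\to2c_W$. Then $B_{\varepsilon_n}(u_n)\to2J(\varepsilon_*)$.*

*Proof.* It suffices to argue along subsequences, so assume convergence almost everywhere. Choose $t_0\in(0,\frac14)$ and $t_1\in(\frac14,\frac34)$ with $u_n(t_0)\to0$ and $u_n(t_1)\to1$. By the intermediate value theorem, there are also points $x_n\to\frac14$ and $y_n\to\frac34$ at which $u_n=\frac12$.

Let $\varsigma=1$ on $(t_0,t_1)$ and $\varsigma=-1$ elsewhere. Then
$$\int\Big(\sqrt{\varepsilon_n}\,u_n'-\frac{\varsigma\sqrt{W(u_n)}}{2\sqrt{\varepsilon_n}}\Big)^2=G_{\varepsilon_n}(u_n)-2\int_{u_n(t_0)}^{u_n(t_1)}\sqrt W\ \to0 .$$
The functions $U_n(r)=u_n(x_n+\varepsilon_nr)$ are bounded in $H^1_{\rm loc}$. They satisfy $U_n(0)=\frac12$ and $U_n'-\frac12\sqrt{W(U_n)}\to0$ in $L^2_{\rm loc}$. By Arzelà–Ascoli and uniqueness for the ODE, $U_n\to q$ locally uniformly, and hence in $H^1_{\rm loc}$. In the same way, $u_n(y_n-\varepsilon_n\,\cdot)\to q$ in $H^1_{\rm loc}$.

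Each profile carries energy $c_W$, so no energy remains elsewhere. Since $q'$ is even,
$$\sqrt{\varepsilon_n}\,u_n'=h_n(\cdot-x_n)-h_n(\cdot-y_n)+o(1)\quad\text{in }L^2,$$
where $h_n$ is the periodisation of $\varepsilon_n^{-1/2}q'(\cdot/\varepsilon_n)$.

Put $f(\xi)=\beta(\xi/\varepsilon_*)|\widehat{q'}(\xi)|^2$, with $f(0)=0$. Since $\beta(k)=\beta(\varepsilon_nk/\varepsilon_*)$,
$$B_{\varepsilon_n}(u_n)=2\varepsilon_n\sum_kf(\varepsilon_nk)\big(1-\cos2\pi k(y_n-x_n)\big)+o(1).$$
The function $f$ is bounded, continuous away from $0$, and exponentially decaying. The part without the cosine is therefore a Riemann sum tending to $2J(\varepsilon_*)$. Since $y_n-x_n\to\frac12$, summation by parts bounds the cosine part by
$$C\varepsilon_n\sum_k\big|f(\varepsilon_nk)-f(\varepsilon_n(k-1))\big|,$$
which tends to zero by dominated convergence. ∎

**The function $J$ oscillates.** We have $\widehat{q'}(\xi)=4\pi^2\xi/\sinh(4\pi^2\xi)$. Put $\alpha=2\pi/\ln4$. Then
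$$J(\varepsilon_*)=\operatorname{Re}\big(\varepsilon_*^{-i\alpha}M\big),\qquad M=\int_{\mathbb R}|\xi|^{i\alpha}|\widehat{q'}(\xi)|^2d\xi.$$
Expanding $\sinh^{-2}y=4\sum_{n\ge1}ne^{-2ny}$ shows that $M$ is a nonzero multiple of
$$\int_0^\infty\frac{y^{2+i\alpha}}{\sinh^2y}\,dy=2^{-1-i\alpha}\,\Gamma(3+i\alpha)\,\zeta(2+i\alpha)\ne0,$$
where $\zeta$ is the Riemann zeta function. Hence there are $\varepsilon_\pm>0$ with $J(\varepsilon_\pm)=\pm|M|\neq0$.

**Conclusion.** Suppose that the Γ-limit $F^\delta$ exists for some $\delta$. Take a recovery sequence for $G_\varepsilon$ at $u_0$ along $\varepsilon_-4^{-n}$. Lemma 7 and equality in (18) give
$$F^\delta\big(u_0(x_1)\big)\le2c_W-2\delta|M|.$$

Now take a recovery sequence for $F^\delta$ at $u_0(x_1)$ along $\varepsilon_+4^{-n}$. Along a subsequence, almost every slice converges to $u_0$ in $L^1$. By (18) and Fatou's lemma, we can choose a slice and a further subsequence. This gives one-dimensional functions $u_n\to u_0$ and parameters $\varepsilon_n\in\varepsilon_+4^{-\mathbb N}$, tending to zero, with
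$$\limsup\,(G_{\varepsilon_n}+\delta B_{\varepsilon_n})(u_n)\le2c_W-2\delta|M|.$$
Since $\liminf G_{\varepsilon_n}(u_n)\ge2c_W$ and $|B_\varepsilon|\le G_\varepsilon$, it follows that
$$\limsup B_{\varepsilon_n}(u_n)\le-2|M|,\qquad\limsup G_{\varepsilon_n}(u_n)\le\frac{2c_W}{1-\delta}.$$
If this happened for arbitrarily small $\delta$, a diagonal sequence would satisfy the hypotheses of Lemma 7 with $\varepsilon_*=\varepsilon_+$, and would have $\limsup B_{\varepsilon_n}(u_n)\le-2|M|$. The lemma gives the limit $+2|M|$, a contradiction. ∎

## 6. The constrained theorem of Petersen and Süli

In [PS, Theorem 2.14], $d=2$, the weights are Lipschitz and independent of $t$, and
$$|\hat\psi(\eta)|\le\frac{C\min(|\eta_1|,1)^4}{(1+|\eta_1|)^4(1+|\eta_2|)^4},\qquad\int\frac{|\hat\psi|^2}{\eta_1^{4}}=4\pi^2.$$
Thus $\kappa=\frac12$. The norm is associated with the weights there by
$$\mathcal N(\nu)^2=\max(|\nu_1|,|\nu_2|)\big(|\nu_1|w_1(\nu_2/\nu_1)+|\nu_2|w_2(\nu_1/\nu_2)\big),\qquad|\nu|=1.\tag{19}$$
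Formula (2) gives instead
$$\sigma(\nu)^2=\tfrac12\big(\nu_1^2\,w_1(\nu_2/\nu_1)+\nu_2^2\,w_2(\nu_1/\nu_2)\big).\tag{20}$$
The factor $\frac12$ arises because positive dilations reach only a half-plane in (11). The angular factors also differ where the two cones overlap.

**Proposition 8.** *Assume these hypotheses on the generator and the weights.*

**(i)** *If (19) holds for the Euclidean norm, then every $L^1$ limit of a bounded-energy sequence in $\mathcal B_{\mathcal N}$ is constant. Thus (19) cannot be retained.*

**(ii)** *If $\sigma$ in (20) is a norm $\mathcal N$, then $F_\varepsilon[Q_0]$ restricted to $\mathcal B_{\mathcal N}$ converges to the $\mathcal N$-perimeter.*

*Proof.* In (11), we have $|s-k_2/k_1|=|\eta_2|\,|\eta_1k_1|^{-1/2}$. Use the Lipschitz bound on the weights and the decay of $\hat\psi$, and average the terms $k$ and $-k$. For real $u\in L^2$, this gives
$$Q_0(u)=\sum_k\big(\sigma(2\pi k)^2+O(|k|^{3/2})\big)|\hat u(k)|^2.\tag{21}$$
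In particular, $Q_0(u)<\infty$ forces $u\in H^1(\mathbb T)$. So our choice of domain excludes no function of finite energy considered in [PS].

(i) Here $\sigma^2\le\frac12$ on the unit circle. Let $u_n\in\mathcal B_{\mathcal N}$ have bounded energy. By (5), we may assume that $\sqrt{\varepsilon_n}\,u_n$ has a defect measure $\mu$, and we have $\varepsilon_nU(\|\nabla u_n\|^2)\to0$.

Multiplying (1) by $\varepsilon_n$ and passing to the limit gives $\frac12\int d\mu\ge\int d\mu$. Thus $\varepsilon_n\|\nabla u_n\|^2\to0$. By Cauchy–Schwarz, $\|\nabla\Phi(u_n)\|_{L^1}\to0$, so the limit is constant.

(ii) Compactness and the lower bound follow from Theorem 1. For the upper bound, it suffices to show that each profile $u=q(f/\varepsilon)$ in (7) belongs to $\mathcal B_{\mathcal N}$ for small $\varepsilon$. Steps 3 and 4 of Theorem 4 then apply unchanged.

Constants belong to $\mathcal B_{\mathcal N}$, so assume that $\{f=0\}\neq\emptyset$. Then $\|\nabla u\|^2$ is comparable to $\varepsilon^{-1}$. Let $L$ be the multiplier with symbol $\mathcal N(2\pi k)$. By (21) and Hölder's inequality,
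$$Q_0(u)=\|Lu\|^2+O(\varepsilon^{-3/4}).$$

Let $1/r$ be a large integer. Take a smooth partition $\sum_j\chi_j^2=1$ consisting of $r^{-2}$ translates of a fixed nonnegative bump rescaled to size $r$. Since $\mathcal N$ is Lipschitz,
$$\|[L,\chi_j]\|_{L^2\to L^2}\le C\sum_l|l|\,|\hat\chi_j(l)|\le C/r.$$
With $y_j=\chi_ju$, this estimate and the product rule give
$$\|Lu\|=\Big(\sum_j\|Ly_j\|^2\Big)^{1/2}+O(r^{-2}),\qquad\|\mathcal N(\nabla u)\|=\Big(\sum_j\|\mathcal N(\nabla y_j)\|^2\Big)^{1/2}+O(r^{-2}).$$

For any unit vector $\nu$, we have $\mathcal N(\xi)=\mathcal N(\nu)|\xi\cdot\nu|+O(|\xi\cdot\nu^\perp|)$. Hence both $\|Ly_j\|$ and $\|\mathcal N(\nabla y_j)\|$ equal
$$\mathcal N(\nu)\|\partial_\nu y_j\|+O(\|\partial_{\nu^\perp}y_j\|).$$
Choose $\nu=\nabla f/|\nabla f|$ at a point of $\operatorname{supp}\chi_j\cap\operatorname{supp}\nabla u$, and choose it arbitrarily if this set is empty. Then $|\partial_{\nu^\perp}y_j|\le Cr\chi_j|\nabla u|+|\nabla\chi_j|$. Consequently,
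$$\big|\,\|Lu\|-\|\mathcal N(\nabla u)\|\,\big|\le C(r\varepsilon^{-1/2}+r^{-2}).$$
Taking $r$ comparable to $\varepsilon^{1/6}$ yields
$$Q_0(u)=\int\mathcal N(\nabla u)^2+O(\varepsilon^{-5/6}).$$
On the other hand, $U(\|\nabla u\|^2)$ is comparable to $\varepsilon^{-1}/\log(1/\varepsilon)$. Hence $u\in\mathcal B_{\mathcal N}$ for small $\varepsilon$. ∎
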